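\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\t{\mathfrak{t}}
\def\q{{/\!/}}
\def\RP{\R\mathrm{P}}
\def\Spin{\mathrm{Spin}}
\def\SO{\mathrm{SO}}
\def\PSO{\mathrm{PSO}}
\def\SU{\mathrm{SU}}
\DeclareMathOperator{\sgn}{sgn}

\title{Reflections and the homotopy type of Langlands dual sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact connected simple Lie group with maximal torus $T$ and Weyl group $W$. The extended quotient $T\q W$ is a disjoint union of sectors $T^w/Z(w)$. Majda, Niblo, Plymen and Wright showed that Langlands duality preserves the homotopy type of every sector, apart from one family for $\Spin(2n)$ and $\PSO(2n)$. Their proof rests on explicit computation of the sectors. We give a short, self-contained proof covering all types. Each reflection in a centraliser allows one direction of the fixed set to be collapsed. Outside a single family, the spaces which remain are told apart by their Betti numbers, and these are preserved by duality.
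\end{abstract}

\tableofcontents

\section{Introduction}

According to the ABPS conjecture \cite{ABPS}, the tempered Iwahori-spherical representations of a split $p$-adic group are modelled by an extended quotient $T\q W$. Here $T$ is a maximal torus in the compact form $G$ of the dual group and $W$ is the Weyl group. This model has one \emph{sector} $T^w/Z(w)$ for each conjugacy class of $W$, where $T^w$ is the fixed set of $w$ and $Z(w)$ is its centraliser.

The group $W$ also acts on the maximal torus $T^\vee$ of the Langlands dual $G^\vee$, and one may ask whether corresponding sectors are homotopy equivalent. Niblo, Plymen and Wright proved this for $A_n$ in \cite{NPWAn} and for $E_6$ in \cite{NPWE6}, where they conjectured it in general. The case of $E_7$ was treated in Majda's thesis \cite{Majda}. These four authors then computed all sectors of types $B_n$, $C_n$ and $D_n$ in \cite{MNPW}, extending work of Solleveld \cite{Sol}. They found a family of counterexamples, and combined all of these computations in the following result \cite[Theorem 1]{MNPW}.

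\begin{theorem}\label{main}
Let $G,G^\vee$ be Langlands dual compact connected Lie groups with simple Lie algebras, and let $w\in W$. The sectors $T^w/Z(w)$ and $(T^\vee)^w/Z(w)$ fail to be homotopy equivalent exactly when both of the following hold.
\begin{enumerate}
\item The two groups are $\Spin(2n)$ and $\PSO(2n)$.
\item The signed permutation $w$ has no negative cycles, its cycles of odd length have distinct lengths, and the number $\delta$ of these is at least $3$.
\end{enumerate}
In that case the $\Spin(2n)$ sector has the homotopy type of $S^\delta$. The $\PSO(2n)$ sector has the homotopy type of $\RP^\delta$ for $n$ odd, and of the suspension $\Sigma\RP^{\delta-1}$ for $n$ even.
\end{theorem}

The hypothesis in \cite{MNPW} reads ``semisimple''. It must be understood to refer to irreducible root systems, which are the ones treated in the proof there. Indeed the sectors of a direct product are products of sectors, and the identity sectors of $\SU(2)$ and $\SO(3)$ are intervals. The failure for $\Spin(18)$ is therefore inherited by $\Spin(18)\times\SU(2)$, which is not on the list. For a direct product of simple groups one applies Theorem \ref{main} to each factor.

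\bigskip

In this paper we prove Theorem \ref{main} without using any of the earlier computations. Each component of a sector is the quotient of a flat torus by a finite group. If the group contains a reflection, then the normal direction can be collapsed without changing the homotopy type of the quotient. Repeating this leaves a smaller torus, which we call the \emph{core}. A few explicit signed permutations determine the cores in the classical types, for all isogeny forms at once. The same signed permutations deal with $E_6$ and $E_7$, because an element with a fixed space of dimension at least $2$ lies in a Weyl subgroup of classical type. Duality then matches the numbers of components, so these never have to be counted, and no list of conjugacy classes in an exceptional Weyl group is needed. The method gives homotopy types only: it does not recover the homeomorphism types found in \cite{MNPW}.

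Several ingredients are known. Lemma \ref{duality} follows an argument of Thaddeus \cite[\S6]{Thaddeus}; see also \cite{NPWAn,NPWE6}. Equivariant contraction of an alcove is a standard device. It underlies the polysimplex bundles of \cite{NPWAn}, and Jin and Wang \cite{JW} use it in another comparison of dual root data. Iterating it, as in Lemma \ref{core}, is a flat version of the soul construction of Cheeger--Gromoll and Perelman. The spaces in Lemma \ref{sphere} were identified in \cite[\S5.8]{MNPW} by gluing cubes, and our coordinates are an explicit form of the double suspension found there. Lemma \ref{subsystem} is an instance of the method of Borel and de Siebenthal \cite{BdS}. The contribution here is to find enough reflections on every component, and to use them to reduce the theorem to these ingredients.

Section \ref{prelim} contains the general lemmas. The classical types are treated in Section \ref{classical} and the exceptional types in Section \ref{exceptional}. Section \ref{examples} compares some examples with the tables of \cite{MNPW}.

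\section{Preliminaries}\label{prelim}

We use the tables of root systems in \cite{Bou}, and the following facts from \cite[V, \S\S3.2--3.3]{Bou}. A group generated by reflections which acts properly on a Euclidean affine space permutes its chambers simply transitively. A closed chamber meets every orbit exactly once, and the stabiliser of one of its points is generated by the reflections in the walls through that point.

\subsection{Sectors and duality}

Identify the Lie algebra $\t$ of $T$ with its dual by a $W$-invariant inner product, and let $\Phi\subset\t$ be the root system. Then $T=\t/\Gamma$, where the lattice $\Gamma$ contains the coroots and pairs integrally with the roots. The dual group has root system $\Phi^\vee$ and torus $T^\vee=\t/\Gamma^*$, where $\Gamma^*$ is the dual lattice. Statements proved for an arbitrary $T$ thus apply to $T^\vee$ as well.

Fix $w\in W$ and write
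\[
X=T^w/Z(w),\qquad X^\vee=(T^\vee)^w/Z(w).
\]
A component $C$ of $T^w$ is the image of an affine subspace $v+\t^w$ with $(1-w)v\in\Gamma$. The corresponding component of $X$ is $C/H$, where $H$ is the stabiliser of $C$ in $Z(w)$.

\begin{lemma}\label{duality}
The fixed sets $T^w$ and $(T^\vee)^w$ have equally many components, and the sectors $X$ and $X^\vee$ have the same Betti numbers.
\end{lemma}

\begin{proof}
Let $F$ and $F^\vee$ be the component groups of the two fixed sets. The map $v\mapsto(1-w)v$ identifies $F$ with $(\Gamma\cap(1-w)\t)/(1-w)\Gamma$, which is the torsion subgroup of $\Gamma/(1-w)\Gamma$. The latter is the character group of $(T^\vee)^w$, so its torsion subgroup is the character group of $F^\vee$. Hence $F$ is $Z(w)$-equivariantly dual to $F^\vee$.

For $g\in Z(w)$ the kernel and cokernel of $g-1$ on $F^\vee$ have the same order, so $g$ has equally many fixed points in $F^\vee$ and in $F$. The permutation representations $\R^F$ and $\R^{F^\vee}$ are therefore isomorphic. Using translation-invariant forms on each component we have
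\[
H^k(X;\R)=H^k(T^w;\R)^{Z(w)}=\big(\R^F\otimes\Lambda^k(\t^w)^*\big)^{Z(w)},
\]
and the same formula holds for $X^\vee$ with $F^\vee$ in place of $F$.
\end{proof}

\subsection{Reflections of flat tori}

Let $C=E/M$ be a flat torus, where $E$ is a Euclidean affine space with space of translations $A$, and $M$ is a lattice in $A$. An orthogonal map $g$ is a \emph{linear reflection} if $g-1$ has rank one, and a \emph{normal} of $g$ is then a non-zero vector in the image of $g-1$. An isometry of $C$ is a \emph{reflection} if it fixes a point and its linear part is a linear reflection.

\begin{lemma}\label{core}
Let a finite group $H$ act isometrically on $C$. There is an $H$-invariant subspace $U\subseteq A$, spanned by vectors of $M$, such that the torus $\overline C=C/U$ has the following properties.
\begin{enumerate}
\item[(a)] The projection $C/H\to\overline C/H$ is a homotopy equivalence.
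\item[(b)] No element of $H$ acts on $\overline C$ as a reflection.
\item[(c)] If $U'\subseteq A$ is an $H$-invariant subspace and no element of $H$ acts on $A/U'$ as a linear reflection, then $U\subseteq U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no element of $H$ acts as a reflection, take $U=0$. Otherwise let $\Lambda$ be the group of all lifts of elements of $H$ to $E$. It acts properly, and $E/\Lambda=C/H$. Let $R$ be the normal subgroup generated by the reflections in $\Lambda$, and let $U_1\neq0$ be the span of their normals, which is $H$-invariant.

If $r\in\Lambda$ is a reflection with linear part $r_0$, then $m-r_0m\in M$ is a normal of $r$ for a suitable $m\in M$. Hence $U_1$ is spanned by vectors of $M$. Composing $r$ with multiples of this translation also shows that its mirror belongs to an equally spaced family of parallel mirrors.

Write $E=E_1\times E_2$, where $E_1=E/U_1^\perp$ and $E_2=E/U_1$. The group $\Lambda$ acts diagonally, and $R$ acts trivially on $E_2$. A closed chamber $\Delta$ for $R$ in $E_1$ is convex, and it is compact because of the families of parallel mirrors. If $\Omega$ is the stabiliser of $\Delta$ in $\Lambda$, then $\Lambda=R\rtimes\Omega$ and
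\[
C/H=(\Delta\times E_2)/\Omega .
\]
The linear contraction of $\Delta$ to its barycentre commutes with $\Omega$. It deforms $C/H$ onto $E_2/\Omega=(C/U_1)/H$, so (a) holds for $U_1$.

A linear reflection whose normal is not in $U'$ induces a linear reflection of $A/U'$, so $U_1\subseteq U'$ for every $U'$ as in (c). The lemma now follows by induction on dimension, applied to $C/U_1$.
\end{proof}

We apply this to a component $C$ of $T^w$ and its stabiliser $H$, so that $A=\t^w$, and we call $\overline C$ the \emph{core} of $C$. Property (b) gives the following test for membership of $U$.
\begin{equation}\label{test}\tag{$*$}
\parbox{0.82\textwidth}{\itshape Suppose that $g\in Z(w)$ fixes a point of $C$, and that the image of $(g-1)\t^w$ in $\t^w/U$ has dimension at most $1$. Then $(g-1)\t^w\subseteq U$.}
\end{equation}
Indeed such a $g$ lies in $H$, and if the dimension were $1$ it would act on $\overline C$ as a reflection.

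For example, \emph{every root $\alpha$ fixed by $w$ lies in $U$}. The reflection $s_\alpha$ commutes with $w$, and it fixes the point of $v+\R\alpha$ which is orthogonal to $\alpha$, so \eqref{test} applies.

\begin{lemma}\label{small}
The sectors $X$ and $X^\vee$ are homotopy equivalent if either
\begin{enumerate}
\item[(a)] all cores for $T^w$ and $(T^\vee)^w$ have dimension at most $1$, or
\item[(b)] they all have dimension at most $2$ and $T^w$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
An orientation-reversing isometry of a circle is a reflection. So if $\dim\overline C\leq1$, then $\overline C/H$ is a point or a circle. Disjoint unions of points and circles are classified by their Betti numbers, so Lemma \ref{duality} proves (a).

In case (b) both fixed sets are connected, by Lemma \ref{duality}, so $H=Z(w)$ fixes the image of $0$ in each core. On a core of dimension $2$ it must then preserve orientation, since an orientation-reversing orthogonal map of the plane is a reflection. Each sector is thus homotopy equivalent to a point, a circle or a closed orientable surface. These are again distinguished by their Betti numbers.
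\end{proof}

\subsection{Even sign changes}

For $\delta\geq1$ put
\[
Q_\delta=\{m\in\Z^\delta:\textstyle\sum m_i\text{ is even}\},\qquad P_\delta=\Z^\delta\cup(\Z+\tfrac12)^\delta ,
\]
and let $K_\delta$ be the group of maps of $\R^\delta$ which change the signs of an even number of coordinates.

\begin{lemma}\label{sphere}
The space $\R^\delta/(Q_\delta\rtimes K_\delta)$ is homeomorphic to $S^\delta$. The space $\R^\delta/(P_\delta\rtimes K_\delta)$ is homeomorphic to $\RP^\delta$ if $\delta$ is odd and to $\Sigma\RP^{\delta-1}$ if $\delta$ is even.
\end{lemma}

\begin{proof}
For $u\in\R^\delta$ let $y_i\in[0,\frac12]$ be the distance from $u_i$ to $\Z$. Let $z$ be the class of $y$ in $N=\R^\delta/\R(1,\dots,1)$, a space with norm $\|z\|=\max y_i-\min y_i$. Set
\[
a=(\tfrac12-\max y_i)\,\sgn\prod\cos\pi u_i,\qquad b=(\min y_i)\,\sgn\prod\sin\pi u_i .
\]
These are continuous, since each sign can jump only where the other factor vanishes. So $u\mapsto(z,a,b)$ is a continuous map to the $\delta$-sphere
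\[
S=\{(z,a,b)\in N\times\R^2:\|z\|+|a|+|b|=\tfrac12\}.
\]
Each point of $S$ determines a unique $y\in[0,\frac12]^\delta$ with class $z$ and $\min y_i=|b|$.

The fibres of $u\mapsto y$ are the orbits of the group of maps $u\mapsto(\varepsilon_iu_i+m_i)_i$, with $\varepsilon_i=\pm1$ and $m_i\in\Z$. Such a map multiplies $(a,b)$ by the pair of signs
\[
\chi=\big((-1)^{\sum m_i},\ (-1)^{\sum m_i}\textstyle\prod\varepsilon_i\big).
\]
The homomorphism $\chi$ takes all four values, so our map to $S$ is onto, and $\ker\chi=Q_\delta\rtimes K_\delta$. If $a=0$, then some $u_i$ lies in $\Z+\frac12$, and reflecting that coordinate about $u_i$ fixes $u$ and has $\chi=(-1,1)$. Likewise, if $b=0$, then $u$ is fixed by an element with $\chi=(1,-1)$. Two points with the same image in $S$ therefore differ by an element of $\ker\chi$. By compactness $\R^\delta/(Q_\delta\rtimes K_\delta)\cong S$.

The lattice $P_\delta$ is generated by $Q_\delta$ together with $e_1=(1,0,\dots,0)$ and $h=(\frac12,\dots,\frac12)$. Translation by these vectors acts on $S$ by
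\[
e_1:(z,a,b)\mapsto(z,-a,-b),\qquad h:(z,a,b)\mapsto(-z,(-1)^\delta b,a).
\]
Regard $S$ as the sphere of rays in $N\times\C$, with $\zeta=a+ib$, and put $\eta=\zeta^2/|\zeta|$ (with $\eta=0$ when $\zeta=0$). The coordinates $(z,\eta)$ identify $S/\langle e_1\rangle$ with the same sphere of rays. On it $h$ acts by $(z,\eta)\mapsto(-z,-\eta)$ for $\delta$ odd, and by $(z,\eta)\mapsto(-z,-\overline\eta)$ for $\delta$ even. The first map is the antipodal map of $S^\delta$. The second is the suspension of the antipodal map of $S^{\delta-1}$.
\end{proof}

\section{The classical cases}\label{classical}

\subsection{Roots, Weyl groups and lattices}\label{setup}

With $E_6$ and $E_7$ in mind, we work with a subsystem $\Psi\subseteq\Phi$ of classical type. Let $V$ be its span, and suppose that $w$ preserves $V$ and acts on it as an element $w'$ of $W(\Psi)$. In the standard coordinates for $\Psi$ define lattices $Q\subseteq P$ as follows.
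\begin{itemize}
\item In type $A_{n-1}$ the space $V$ consists of the vectors in $\R^n$ with sum zero. We let $Q=\Z^n\cap V$, and let $P$ consist of the vectors in $V$ whose coordinates are all congruent modulo $\Z$.
\item In types $B_n$, $C_n$ and $D_n$ we have $V=\R^n$, and we let $Q=Q_n$ and $P=P_n$.
\end{itemize}
In every case $Q$ lies in the coroot lattice of $\Psi$ and $P$ contains its coweight lattice. Hence $Q\subseteq\Gamma$, and the orthogonal projection of $\Gamma$ to $V$ lies in $P$.

The group $W(\Psi)$ consists of all permutations in type $A$, all signed permutations in types $B$ and $C$, and those with an even number of sign changes in type $D$. A cycle of $w'$ is \emph{positive} or \emph{negative} according as it involves an even or odd number of sign changes. We call a cycle \emph{even} or \emph{odd} according to its length.

Outside type $A$, negating a basis vector preserves $\Psi$, $Q$ and $P$. We may therefore assume that $w'e_{i_r}=e_{i_{r+1}}$ on each positive cycle $I=(i_1,\dots,i_k)$, with indices taken modulo $k$. Put $e_I=\sum_{i\in I}e_i$. Then $V^{w'}$ consists of the linear combinations of the $e_I$, for positive cycles $I$, which lie in $V$.

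In type $D$ we call $w'$ \emph{rigid} if it has no negative cycles, has at least one odd cycle, and its odd cycles have distinct lengths. The number $\delta$ of odd cycles then satisfies $\delta\equiv n \pmod 2$ and $\delta^2\leq n$.

\subsection{Fixed sets and reflections in centralisers}

Suppose that $p\in V$ and $(1-w')p\in P$. The coordinates of $(1-w')p$ are all congruent modulo $\Z$ to a single number $\theta$, which we take in $\{0,\frac12\}$ outside type $A$. Along each positive cycle $I$ we then have
\begin{equation}\label{theta}
p_{i_{r+1}}\equiv p_{i_r}+\theta \pmod\Z,\qquad\text{and hence}\qquad |I|\,\theta\in\Z .
\end{equation}

\begin{lemma}\label{reflections}
Let $C$ be any component of $T^w$, with core $C/U$, and let $I,J$ be positive cycles of $w'$.
\begin{enumerate}
\item[(a)] If $|I|=|J|$ then $e_I-e_J\in U$.
\item[(b)] In types $B$, $C$ and $D$ we have $e_I\in U$, except possibly when the type is $D$, the element $w'$ is rigid and $I$ is odd.
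\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the image of $v+\t^w$ and let $p$ be the projection of $v$ to $V$. Then $(1-w')p\in P$, so \eqref{theta} holds. We are free to move $v$, and with it $p$, by any vector of $V^{w'}$. If $g\in W(\Psi)$ commutes with $w'$ and $gp-p\in Q$, then $g$ lies in $Z(w)$ and fixes the image of $v$ in $C$. We apply \eqref{test} to such elements.

(a) Assume $I\neq J$, and add a multiple of $e_I-e_J$ to $p$ so that $p_{i_1}=p_{j_1}$. Then $p_{i_r}\equiv p_{j_r}$ for all $r$. Let $\tau$ exchange $e_{i_r}$ with $e_{j_r}$ for every $r$. The vector $\tau p-p$ has integer coordinates with sum zero, so it lies in $Q$. Since $(\tau-1)\t^w=\R(e_I-e_J)$, the claim follows.

(b) Move $p$ so that $p_{i_1}=\theta/2$ on every positive cycle. Modulo $\Z$, the coordinates of $p$ along such a cycle $I$ now read
\[
(0,\dots,0)\qquad\text{or}\qquad(\tfrac14,-\tfrac14,\dots,\tfrac14,-\tfrac14).
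\]
Let $\rho_I$ act as $-w'$ on the coordinates in $I$ and as the identity on the others. It commutes with $w'$, and $(\rho_I-1)\t^w=\R e_I$. The coordinates $-(p_{i_r}+p_{i_{r+1}})$ of $\rho_Ip-p$ are integers, and their sum $-2\sum_rp_{i_r}$ is even. So $\rho_Ip-p\in Q$, and $e_I\in U$ whenever $\rho_I\in W(\Psi)$.

This leaves an odd cycle $I$ in type $D$, with $w'$ not rigid. Here $\theta=0$ by \eqref{theta}, and there are two possibilities.

Suppose first that $w'$ has a negative cycle. Let $\nu$ act as $w'$ on that cycle and as the identity elsewhere. Then $g=\rho_I\nu$ lies in $W(\Psi)$, and $(g-1)\t^w=\R e_I$. As $\theta=0$, the vector $gp-p$ is integral. Replacing $p$ by $p+\frac12e_I$ changes this vector by $-e_I$, whose coordinate sum is odd. So $gp-p\in Q$ for one of these two choices of $p$, and $e_I\in U$.

Otherwise $w'$ has two distinct odd positive cycles $J,J'$ of the same length. The product $g=\rho_J\rho_{J'}$ lies in $W(\Psi)$, satisfies $gp-p\in Q$, and has $(g-1)\t^w=\R e_J+\R e_{J'}$. By (a) this plane has dimension at most $1$ modulo $U$, so \eqref{test} gives $e_J\in U$. If $I\neq J$, the same argument now applies to $\rho_I\rho_J$ and gives $e_I\in U$.
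\end{proof}

\begin{lemma}\label{connected}
Suppose that $\Psi$ has type $A$ and $w'$ has a cycle of length $1$, or that $\Psi$ has type $D$ and $w'$ is rigid. If $p\in V$ and $(1-w')p\in P$, then $p\in V^{w'}+Q$.
\end{lemma}

\begin{proof}
Let $I$ be a cycle of length $1$ in the first case, and an odd cycle in the second. Applying \eqref{theta} to $I$ shows that $\theta\in\Z$. Hence $p=u+m$, where $u$ is constant on each cycle and $m\in\Z^n$. By moving an integer multiple of $e_I$ from $m$ to $u$, we can make the coordinate sum of $m$ zero in the first case and even in the second. Then $m\in Q$ and $u\in V^{w'}$.
\end{proof}

\subsection{The sectors}

We now take $\Psi=\Phi$ and prove Theorem \ref{main} for the classical types.

\paragraph{Type $A$.}
Let $d$ be the number of distinct cycle lengths of $w$. Let $U'$ be the span of the vectors $e_I-e_J$ with $|I|=|J|$, which has codimension $d-1$ in $\t^w$. The centraliser permutes the $e_I$ and preserves lengths of cycles, so it acts trivially on $\t^w/U'$. Lemmas \ref{reflections}(a) and \ref{core}(c) give $U=U'$ for every component, and $H$ acts on the core by translations. Every component of $X$ and of $X^\vee$ is thus homotopy equivalent to a torus of dimension $d-1$. The numbers of components agree by Lemma \ref{duality}.

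\paragraph{Types $B$ and $C$, and type $D$ with $w$ not rigid.}
By Lemma \ref{reflections}(b) every core is a point, so Lemma \ref{small}(a) applies.

\paragraph{Type $D$ with $w$ rigid.}
The lattice $\Gamma$ is $Q_n$ for $\Spin(2n)$, $\Z^n$ for $\SO(2n)$ and $P_n$ for $\PSO(2n)$. For even $n$ there are also the two semi-spin lattices $Q_n+\Z(\pm\frac12,\frac12,\dots,\frac12)$.

If $\Gamma^*=\Gamma$ then $X=X^\vee$. This covers $\Z^n$, and the dual of a semi-spin lattice is therefore again a semi-spin lattice. For an odd cycle $I$, the map $\rho_I$ exchanges the two semi-spin lattices, normalises $W$ and commutes with $w$. So their sectors are homeomorphic.

It remains to compare $\Gamma=Q_n$ with its dual $P_n$. In both cases $T^w=\t^w/(\Gamma\cap\t^w)$ by Lemma \ref{connected}. Let $U'$ be the span of the $e_I$ for the even cycles $I$. Identify $\t^w/U'$ with $\R^\delta$, using the $e_I$ for the odd cycles as a basis. The image of $\Gamma\cap\t^w$ in $\R^\delta$ is then $Q_\delta$ or $P_\delta$ respectively.

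An element of $Z(w)$ sends each $e_I$ to some $\pm e_J$ with $|J|=|I|$, and a minus sign accounts for $|I|$ sign changes. The total number of sign changes is even and the odd cycles have distinct lengths, so this element acts on $\R^\delta$ as an element of $K_\delta$. The products $\rho_I\rho_J$ show that all of $K_\delta$ occurs. Since $K_\delta$ contains no linear reflection, Lemmas \ref{reflections}(b) and \ref{core}(c) give $U=U'$. The two sectors are therefore homotopy equivalent to
\[
\R^\delta/(Q_\delta\rtimes K_\delta)\qquad\text{and}\qquad\R^\delta/(P_\delta\rtimes K_\delta).
\]
By Lemma \ref{sphere} and the congruence $\delta\equiv n\pmod2$, the first is $S^\delta$ and the second is $\RP^\delta$ or $\Sigma\RP^{\delta-1}$ for $n$ odd or even. For $\delta\leq2$ the two spaces are homeomorphic. For $\delta\geq3$ they are not homotopy equivalent, since the second has $H_1=\Z/2$ or $H_2=\Z/2$.

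\section{The exceptional cases}\label{exceptional}

We must show that $X\simeq X^\vee$ for every $w$. By Lemma \ref{small}(a) we may assume throughout that $\dim\t^w\geq2$. In type $E$ we scale the roots to have length $\sqrt2$, so that $\Phi^\vee=\Phi$.

\subsection{The cases $G_2$, $F_4$ and $E_8$}

For $E_8$ we have $\Gamma=\Gamma^*$, so $X=X^\vee$. For $G_2$ and $F_4$ an isomorphism $G\cong G^\vee$ exchanges the two classes of reflections, and need not preserve the class of $w$. We show instead that $\t^w$ is spanned by roots. Every core is then a point, and Lemma \ref{small}(a) applies.

For $G_2$ our assumption forces $w=1$. For $F_4$, conjugate a generic vector of $\t^w$ into the closed fundamental chamber. Its stabiliser is generated by simple reflections, contains $w$ and fixes $\t^w$ pointwise. Hence $\t^w$ is the span of two or more of the fundamental weights
\[
\varpi_1=(1,1,0,0),\quad\varpi_2=(2,1,1,0),\quad\varpi_3=\tfrac12(3,1,1,1),\quad\varpi_4=(1,0,0,0).
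\]
Any two of these span a plane which is spanned by roots, because all of the following are roots:
\[
\varpi_1,\ \ \varpi_4,\ \ \varpi_2-\varpi_1,\ \ \varpi_3-\varpi_1,\ \ \varpi_2-2\varpi_4,\ \ \varpi_3-\varpi_4,\ \ \varpi_2-\varpi_3,\ \ 2\varpi_3-\varpi_2 .
\]

\subsection{The cases $E_6$ and $E_7$}

One of the two groups is simply connected, and we take it to be $G$. Thus $\Gamma$ is the root lattice.

\begin{lemma}\label{subsystem}
If $\dim\t^w\geq2$, then $w$ lies in the Weyl group of a subsystem of type $A_5+A_1$ or $D_5$ in the case of $E_6$, and of type $D_6+A_1$ in the case of $E_7$.
\end{lemma}

\begin{proof}
The identity component of $T^w$ contains at least three elements of order $2$, while the centre of $G$ has order $3$ or $2$. So $w$ fixes a non-central $t\in T$ of order $2$. After conjugation, $t$ is the image of a point $x$ of the closed fundamental alcove, with $2x\in\Gamma$. Its stabiliser in $W$ is the linear part of the stabiliser of $x$ in the affine Weyl group $\Gamma\rtimes W$. This is generated by the reflections in the walls through $x$.

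Let $x_i\geq0$ be the values of the affine simple roots at $x$. They satisfy $\sum m_ix_i=1$, where the $m_i$ are the marks on the extended Dynkin diagram. Each $2x_i$ is an integer, but not every $x_i$ is, since $t$ is non-central. So the non-zero $x_i$ equal $\frac12$, and they occur at one node of mark $2$ or at two nodes of mark $1$. The stabiliser of $t$ is the Weyl group of the diagram left by deleting these nodes.

For $E_6$ this leaves $A_5+A_1$ or $D_5$. For $E_7$ it leaves $D_6+A_1$, $A_7$ or $E_6$. In the last two cases $2x$ would be the fundamental weight $\varpi_2$ or $\varpi_7$, in the numbering of \cite{Bou}, and neither lies in the root lattice.
\end{proof}

Let $\Psi$ be the component of type $A_5$, $D_5$ or $D_6$. We are then in the situation of Section \ref{setup}, for both $T$ and $T^\vee$, and $\ell=V^\perp$ is a line. In the $D_5$ case $w$ fixes $\ell$. In the other two cases $\ell$ is spanned by a root $\alpha$ with $w\alpha=\pm\alpha$, so that $\ell^w\subseteq U$ for every component.

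Since $\t^w=V^{w'}\oplus\ell^w$, Lemma \ref{reflections} bounds the dimension of every core by $d-1$ for $A_5$, where $d$ is the number of distinct cycle lengths. For $D_6$ the bound is $\delta$ if $w'$ is rigid and $0$ otherwise. For $D_5$ the line $\ell$ adds one to these numbers. A rigid element has $\delta=1$ in $D_5$ and $\delta=2$ in $D_6$, so the bounds are as follows.
\[
\begin{array}{c|c|c}
\Psi&\dim\overline C\leq2&\dim\overline C\leq1\\
\hline
A_5&w'\text{ of cycle type }(3,2,1)&\text{all other }w'\\
D_5,\ D_6&w'\text{ rigid}&\text{all other }w'
\end{array}
\]

Lemma \ref{small}(a) covers the last column. For the middle column it suffices, by Lemma \ref{small}(b), to show that $T^w$ is connected. These elements $w'$ satisfy the hypothesis of Lemma \ref{connected}.

Let $(1-w)v\in\Gamma$, and write $v=p+q$ with $p\in V$ and $q\in\ell$. We must show that $v\in\t^w+\Gamma$. Lemma \ref{connected} gives $p\in\t^w+\Gamma$, so we are done if $w$ fixes $\ell$. Otherwise $w\alpha=-\alpha$, and $2q=(1-w)q\in\Gamma$, so $q$ is an integer multiple of $\frac12\alpha$. Choose a root $\beta$ with $\langle\beta,\alpha\rangle=1$. Then $\beta=\frac12\alpha+\beta'$ with $\beta'\in P$. Lemma \ref{connected} gives $\beta'\in\t^w+\Gamma$, whence $\frac12\alpha$, and so also $q$, lies in $\t^w+\Gamma$.

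This completes the proof of Theorem \ref{main}.\qed

\section{Examples}\label{examples}

The four kinds of behaviour in type $D_n$ can all be seen for $\Spin(18)$ and $\PSO(18)$. In the list below a bar denotes a negative cycle.
\begin{itemize}
\item The type $(1,\overline5,\overline3)$ has a negative cycle, so all components of both sectors are contractible.
\item The type $(3,3,2,1)$ has a repeated odd length, and the same conclusion holds.
\item The type $(6,2,1)$ is rigid with $\delta=1$, so both sectors are homotopy equivalent to a circle.
\item The type $(5,3,1)$ is rigid with $\delta=3$, and the sectors are $S^3$ and $\RP^3$.
\end{itemize}
These agree with the tables in \cite[Appendix A]{MNPW}. Since $\delta^2\leq n$, the last example is the smallest in which duality changes the homotopy type.

\begin{thebibliography}{99}

\bibitem{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, \emph{Geometric structure in smooth dual and local Langlands conjecture}, Jpn. J. Math. 9 (2014).

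\bibitem{BdS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949).

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{JW} B. Jin and Z. Wang, \emph{Spectral reciprocity for reductive groups}, arXiv:2611.34633.

\bibitem{Majda} D. Majda, PhD thesis, as cited in \cite{MNPW}.

\bibitem{MNPW} D. Majda, G. A. Niblo, R. Plymen and N. Wright, \emph{Geometry and topology of the tempered Iwahori-spherical representations of a split semisimple $p$-adic group}, arXiv:2607.07525.

\bibitem{NPWAn} G. A. Niblo, R. Plymen and N. Wright, \emph{Stratified Langlands duality in the $A_n$ tower}, arXiv:1611.05218.

\bibitem{NPWE6} G. A. Niblo, R. Plymen and N. Wright, \emph{Centralisers, complex reflection groups and actions in the Weyl group $E_6$}, arXiv:2205.08230.

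\bibitem{Sol} M. Solleveld, \emph{Topological K-theory of affine Hecke algebras}, arXiv:1610.06722.

\bibitem{Thaddeus} M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and commuting elements of Lie groups}, arXiv:math/0009081.

\end{thebibliography}

\end{document}
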